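# A short proof of the classification of traveling waves for the quasilinear Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Laire and Le Quiniou classified the finite energy traveling waves of the one-dimensional quasilinear Gross–Pitaevskii equation. We give a short, self-contained proof that uses only calculus and the Cauchy–Lipschitz theorem. It also covers infinite singular sets, which they left open. We then derive their variational characterization of dark solitons from one sum-of-squares identity, without concentration-compactness.

## 1. Introduction

For $c\ge0$ and $\kappa\in\mathbb R$, consider
$$icu'+u''+(\eta+\kappa\eta'')u=0,\qquad \eta=1-|u|^2, \tag{TW}$$
in the energy space $X=\{u\in H^1_{\rm loc}(\mathbb R;\mathbb C):u',\eta\in L^2\}$. If $u\in X$, then $|u|-1\in H^1$. Hence $u$ is bounded and continuous, $\eta\in H^1$, and $\eta\to0$ at infinity.

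A *wave* is a weak solution $u\in X$. This means that $w'=f$ in distributions, where
$$w=u'+\kappa\eta'u,\qquad f=(\kappa\eta'-ic)u'-\eta u\in L^1_{\rm loc}.$$
Two functions are *equivalent* if they differ by a translation and a constant phase. The equation is also invariant under the reflection $u(x)\mapsto\overline{u(-x)}$.

### Previous results

The case $\kappa=0$ is classical, as are the first integrals used below [3]. Królikowski and Bang [2] computed the modulus and phase of the dark solitons for $0<\kappa<1/2$, and their compactly supported limit. For $\kappa\le0$, nonvanishing solitons also follow from the phase portraits in [4].

The classification for all $(c,\kappa)$, including singular waves, is the main result of de Laire and Le Quiniou [1, statements 1.1–1.9]. Their proof, in [1, §§2–4], is the only one I know. The later result [6, Theorem 2.1] allows general nonlinearities, but treats only nondegenerate waves, which here means $1-2\kappa|u|^2>0$.

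The proof in [1] solves a scalar equation for $\eta$ and then rebuilds $u$. It inverts seven functions and proves that three of the inverses extend smoothly. It needs separate arguments for the black soliton, for nonexistence, for nonvanishing, and for monotonicity between singular points.

### What is new

1. One formula for $u$ itself gives all solitons and cuspons. It is smooth at the center of the soliton, so the black soliton is not a special case.
2. Comparing Cauchy data at a single point proves uniqueness and nonexistence together, for smooth and singular waves.
3. A reflection proves monotonicity between singular points, with no analysis of roots.
4. One distributional identity decides which gluings are waves, for arbitrary singular sets.

The variable $q$ below is a signed, rescaled version of the variable $\delta$ in [2]. Gluing along null sets goes back to Lenells' work on the Camassa–Holm equation [8]. No result of these papers is used in the proofs.

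## 2. The classification

Put
$$a=2-c^2,\qquad b=1-2\kappa,\qquad D=b+2\kappa\eta=1-2\kappa|u|^2 .$$
The *singular set* of $u$ is $\Gamma=\{x:D(x)=0\}$. It is empty if $\kappa\le0$. If $\kappa>0$, then $D=2\kappa(\eta-\gamma)$ with $\gamma=1-1/(2\kappa)$. The parameter regions of [1] are
$$\mathcal D=\{ab>0\},\qquad \widetilde{\mathcal D}=\{\kappa>0,\ b\ne0,\ ab\ge0\}.$$
In both, set $L=\sqrt{a/b}$ and
$$T(q)=\int_0^q\frac{\kappa\,ds}{1+\kappa s^2},\qquad U(q)=\frac{q-ic}{\sqrt{2(1+\kappa q^2)}}\,e^{-icT(q)} .$$

In $\mathcal D$, the *soliton* is $S(x)=U(q)$, where
$$x=2T(q)+\frac2L\operatorname{artanh}\frac qL,\qquad |q|<L. \tag{1}$$

In $\widetilde{\mathcal D}$, the *cuspon* is $K(x)=e^{ic\pi\sqrt\kappa/2}\,U(q)$ for $x>0$, where
$$x=2T(q)-\pi\sqrt\kappa+\frac2L\operatorname{artanh}\frac Lq,\qquad q>L. \tag{2}$$
The last term means $2/q$ if $L=0$. We set $K(0)=(2\kappa)^{-1/2}$ and $K(-x)=\overline{K(x)}$.

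Finally, put
$$J=\operatorname{Im}(\bar uu'),\qquad H=2|u'|^2-\kappa\eta'^2-\eta^2,$$
$$P_H(y)=2(1-y)(H+y^2)-c^2y^2=y^2(a-2y)+2H(1-y).$$
An *arch* is a smooth solution of (TW) on a bounded open interval, with $J=c\eta/2$ and $D\ne0$, such that $D\to0$ at both ends.

**Theorem 1.**

**(a) All waves.** Every wave is smooth off $\Gamma$. If $c>0$, it has no zero, and $u=\sqrt{1-\eta}\,e^{i\theta}$ with $\theta'=c\eta/(2-2\eta)$. If $c=0$, it is real up to a constant phase.

**(b) Smooth waves.** A nonconstant $C^2$ wave exists if and only if $(c,\kappa)\in\mathcal D$, and it is then equivalent to $S$. The soliton is $C^\infty$ and has $\Gamma=\emptyset$. Its profile $\eta$ is even, $\eta(0)=1-c^2/2$, and $b\eta>0>b\eta'$ on $(0,\infty)$. For every $k\ge0$,
$$|S^{(k+1)}(x)|+|\eta^{(k)}(x)|\le A_ke^{-L|x|}.$$

**(c) Cuspons.** In $\widetilde{\mathcal D}$, $K$ is a wave with $\Gamma=\{0\}$. Its profile satisfies $b\eta<0<b\eta'$ on $(0,\infty)$, and $b\eta'(0^+)=+\infty$. For $x\ge1$, the quantity $|K^{(k+1)}|+|\eta^{(k)}|$ is at most $A_ke^{-Lx}$ if $L>0$, and at most $A_kx^{-k-2}$ if $L=0$.

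**(d) Singular waves for $\kappa\ne1/2$.** Outside $\widetilde{\mathcal D}$, every wave has $\Gamma=\emptyset$. In $\widetilde{\mathcal D}$, a function $u\in X$ with $\Gamma\ne\emptyset$ is a wave if and only if:

- the compact set $\Gamma$ has measure zero;
- $u$ is an arch on each bounded component of $\mathbb R\setminus\Gamma$;
- on each unbounded component, $u$ is equivalent to the corresponding half of $K$.

In particular, every wave with exactly one singular point is equivalent to $K$.

**(e) The case $\kappa=1/2$.** A function $u\in X$ is a wave if and only if $u'=0$ a.e. on $\Gamma$ and every component of $\mathbb R\setminus\Gamma$ is bounded and carries an arch. For odd $j\ge1$, the *compacton*
$$u(x)=e^{-icx/2}\Big(\sin\frac x{\sqrt2}-\frac{ic}{\sqrt2}\cos\frac x{\sqrt2}\Big),\qquad |x|\le \frac{j\pi}{\sqrt2}, \tag{3}$$
extended continuously by constants, is a wave.

**(f) Arches.** Let $\kappa>0$. An arch belongs to $H^1$, and $H$ is constant on it. Its profile $\eta$ is symmetric about the midpoint and has no other critical point. Let $\eta_0$ be the midpoint value. Then arches, up to equivalence, correspond bijectively to the pairs $(\eta_0,H)$ with $\eta_0\le1$, $\eta_0\ne\gamma$ and
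$$P_H(y)=(y-\eta_0)Q(y),\qquad Q<0\text{ from }\eta_0\text{ (included) to }\gamma\text{ (excluded)}, \tag{4}$$
where $Q$ is a polynomial.

**(g) Composite waves.** Let $(c,\kappa)\in\widetilde{\mathcal D}$ or $\kappa=1/2$. For every sufficiently negative $\eta_0$ there is, up to equivalence, exactly one wave that has a single arch, with midpoint value $\eta_0$. It has no zero, $\min\eta=\eta_0$, and it fails to be differentiable exactly at the two ends of the arch.

### Correspondence with [1]

Theorem 1 contains statements 1.1–1.9 of [1]. To recover their formulas, note that $T(q)=\sqrt\kappa\arctan(\sqrt\kappa\,q)$ for $\kappa\ge0$, and $T(q)=-\sqrt{-\kappa}\operatorname{artanh}(\sqrt{-\kappa}\,q)$ for $\kappa<0$. Step 2 below gives $q=\sqrt{(a-2\eta)/D}$ for $x>0$.

With this substitution, the right side of (1) is their $F_{c,\kappa}$, $G_{c,\kappa}$ or $H_{c,\kappa}$, evaluated at $\eta$. The right side of (2) is their $f_{c,\kappa}$, $h_{c,\kappa}$, $g_\kappa$ or $\tilde g_\kappa$. Their soliton is $iS$ for $c>0$, and the real odd function $S$ for $c=0$.

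The decay constant must depend on $k$. This is what [1, §3] proves, although Theorem 1.1 there displays a single constant. A single constant would bound $|\xi|^k|\hat\eta(\xi)|$ uniformly in $k$, and the analytic function $\hat\eta$ would vanish for $|\xi|>1$.

## 3. Proof of Theorem 1

Write $\langle z_1,z_2\rangle=\operatorname{Re}(\bar z_1z_2)$, so that $\eta'=-2\langle u,u'\rangle$.

### Step 1. Regularity and first integrals

Let $u$ be a wave. Since $w'=f\in L^1_{\rm loc}$, the function $w$ is locally absolutely continuous on all of $\mathbb R$. So is $J=\operatorname{Im}(\bar uw)$, and
$$J'=\operatorname{Im}(\bar u'w+\bar uf)=c\eta'/2 .$$
As $J,\eta\in L^2$, we get
$$J=c\eta/2\quad\text{on }\mathbb R. \tag{5}$$

Since $\langle u,w\rangle=D\langle u,u'\rangle$, we have $u'=w+2\kappa\langle u,w\rangle u/D$ off $\Gamma$. Together with $w'=f$, this is a smooth autonomous system for $(u,w)$ on $\{D\ne0\}$. Thus $u$ is smooth off $\Gamma$. On each component of $\mathbb R\setminus\Gamma$ it is a maximal solution of this system, and so is determined by $(u,u')$ at one point.

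If $c>0$, then (5) excludes zeros, where we would have $J=0$ and $\eta=1$. It also gives the formula for $\theta'$. If $c=0$, then (5) makes $u^2/|u|^2$ locally constant away from the zeros. The zeros lie off $\Gamma$, and they are simple by uniqueness. Hence $u^2/|u|^2$ extends continuously across them and is constant. This proves (a).

Now let $u$ be any $C^2$ function on an interval, and let $R$ be the left side of (TW). Direct computation gives
$$\langle R,iu\rangle=(J-c\eta/2)',\qquad 4\langle R,u'\rangle=H'. \tag{6}$$
So $H$ is constant on solutions. Conversely, if $J-c\eta/2$ and $H$ are constant, then $R=0$ wherever $\eta'\ne0$, because $iu$ and $u'$ span $\mathbb C$ there.

A $C^2$ solution with $J=c\eta/2$ also satisfies
$$D\eta'^2=P_H(\eta),\qquad 2D\eta''+2\kappa\eta'^2=P_H'(\eta). \tag{7}$$
The first equation restates $4|u|^2|u'|^2=\eta'^2+4J^2$. The second is $\langle R,u\rangle=0$, combined with $\eta''=-2|u'|^2-2\langle u,u''\rangle$. If a wave is $C^2$ on a half-line, then $H=0$ there, since $H$ is integrable.

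### Step 2. The explicit solutions

Let $(c,\kappa)\in\mathcal D\cup\widetilde{\mathcal D}$, and put $m=1-\kappa c^2=b(1+\kappa L^2)$. We have $1+\kappa L^2>0$: this is clear if $\kappa\ge0$, and otherwise $m$ and $b$ are both positive. Hence $U$ is smooth near the closure of the range of $q$ in (1) and in (2). From its definition,
$$\eta=1-|U|^2=\frac{b(L^2-q^2)}{2(1+\kappa q^2)},\qquad D=\frac m{1+\kappa q^2}\ne0,\qquad 2\bar U\,\frac{dU}{dq}=\frac{m(q+ic)}{(1+\kappa q^2)^2}. \tag{8}$$
Both (1) and (2) give
$$\frac{dx}{dq}=\frac{2\kappa}{1+\kappa q^2}+\frac2{L^2-q^2}=\frac{m}{\eta\,(1+\kappa q^2)^2}. \tag{9}$$
So (1) is an odd increasing diffeomorphism $(-L,L)\to\mathbb R$, and (2) is a decreasing diffeomorphism $(L,\infty)\to(0,\infty)$.

By (8) and (9), both $u=S$ and $u=K|_{(0,\infty)}$ satisfy
$$2\bar uu'=\eta\,(q+ic). \tag{10}$$
The real part of (10) says $\eta'=-q\eta$, which is nonzero for $x\ne0$. The imaginary part says $J=c\eta/2$. The modulus says $2|u'|^2=\eta^2(1+\kappa q^2)$, that is, $H=0$. By (6), $u$ solves (TW); for $S$ this includes $x=0$, by continuity.

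Equation (7) now gives $q^2D=a-2\eta$. The parity, signs and values at $0$ stated in (b) and (c) follow from (8) and $\eta'=-q\eta$.

For the decay, note that $dq/dx$ and $\eta$ are smooth functions of $q$ vanishing at $q=L$. By the chain rule, so are all $u^{(k+1)}$ and $\eta^{(k)}$. If $L>0$, they are therefore $O(|q-L|)=O(e^{-Lx})$ as $x\to\infty$. If $L=0$, then $dq/dx$ and $\eta$ vanish to second order. By induction, $u^{(k+1)}$ and $\eta^{(k)}$ then vanish to order $k+2$, and $q\sim2/x$. The decay at $-\infty$ follows by symmetry. In particular, $S$ is a wave.

Letting $q\to\infty$ shows that $K$ is continuous at $0$. Moreover,
$$\int_0^\infty|K'|^2\,dx=\int_L^\infty\frac{|m\eta|}{2(1+\kappa q^2)}\,dq<\infty ,$$
so $K\in X$.

### Step 3. Uniqueness and nonexistence

**Suppose $b\ne0$.** Let $u$ be a nonconstant wave, and let $I$ be the component of $\mathbb R\setminus\Gamma$ containing all large $x$. On $I$ we have $H=0$, and so
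$$D\eta'^2=\eta^2(a-2\eta). \tag{11}$$
The function $\eta$ has no zero in $I$. Indeed, at a zero we would have $\eta'=0$, and then $u'=0$. By uniqueness $u$ would be constant on $I$, so that $D=b$ on $\bar I$ and $I=\mathbb R$.

Since $\eta\to0$, there are arbitrarily large $x_1$ at which $q_1=-\eta'/\eta$ is positive. At such a point, (5) and (11) give
$$2\bar uu'=\eta\,(q_1+ic),\qquad q_1^2D=a-2\eta . \tag{12}$$
For large $x_1$, $D$ has the sign of $b$, so $b(a-2\eta(x_1))>0$. In the limit, $ab\ge0$. There are two cases.

*Case $b\eta>0$.* Then $ab>2b\eta(x_1)>0$, so $S$ is defined. On $(0,\infty)$ its profile takes every small value of this sign, and in particular $\eta(x_1)$. At that point $S$ also satisfies (12), with the same $q_1$. Its Cauchy data there therefore agree, up to a phase, with those of $u$ at $x_1$. Hence $u$ is equivalent to $S$.

*Case $b\eta<0$.* Then $b(a-2\eta)>0$ throughout $I$, so $\eta$ has no critical point in $I$, by (11). As $\eta(\pm\infty)=0$, we have $I\ne\mathbb R$. Thus $\kappa>0$ and $(c,\kappa)\in\widetilde{\mathcal D}$. The same comparison of Cauchy data shows that $u|_I$ is equivalent to $K|_{(0,\infty)}$. In particular $\Gamma\neq\emptyset$ and $u\notin C^1$. By reflection, the left tail of $u$ is equivalent to the left half of $K$.

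**Suppose $b=0$**, so that $D=\eta$. Let a wave be $C^2$ on a half-line, where then $H=0$. Where $\eta\ne0$, (7) gives $\eta''+2\eta=a/2$. In the interior of $\{\eta=0\}$ we have $\eta''+2\eta=0$. Being continuous, $\eta''+2\eta$ is constant on the half-line. So $\eta$ is periodic there, hence zero, and $H=0$ gives $u'=0$. Consequently every $C^2$ wave is constant, and the singular set of any wave meets every half-line.

This proves (b), the first assertion of (d), and the necessity of the conditions on unbounded components in (d) and (e).

### Step 4. Gluing

**Lemma.** Let $\kappa>0$. Suppose that $u\in X$ is a smooth solution off $\Gamma$ and that $J=c\eta/2$ a.e. Then, in distributions,
$$w'-f=\gamma\,\big(1-c^2\kappa(\kappa+\tfrac12)\big)\,u\,\mathbf 1_\Gamma . \tag{13}$$

*Proof.* Put $\omega=c\kappa\gamma$ and $z=w-i\omega u$. Then, almost everywhere,
$$2\bar uz=D\,(ic-\eta').$$
So $z=0$ a.e. on $\Gamma$. On a component $I$ of $\mathbb R\setminus\Gamma$, (7) gives $(D\eta')^2=DP_H(\eta)$. Hence $z\to0$ at each finite endpoint of $I$, and
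$$(z\mathbf 1_I)'=(f-i\omega u')\mathbf 1_I .$$
Sum over $I$, using dominated convergence in $L^1_{\rm loc}$. This gives $z'=(f-i\omega u')\mathbf 1_{\mathbb R\setminus\Gamma}$, that is,
$$w'-f=(i\omega u'-f)\mathbf 1_\Gamma .$$
Almost everywhere on the level set $\Gamma$ we have $\eta'=0$, and hence $u'=w=i\omega u$. There $i\omega u'-f=(\gamma-c\omega-\omega^2)u$, which is (13). ∎

In $\widetilde{\mathcal D}$ the constant in (13) is nonzero, because either $\kappa<1/2$ and $c^2\le2$, or $\kappa>1/2$ and $c^2\ge2$. So a function as in the lemma is a wave exactly when $\Gamma$ is null. Every wave satisfies the hypotheses of the lemma, by Step 1. With Steps 2 and 3, this proves (d) and (c).

If $\kappa=1/2$, the constant is zero. On $\Gamma=\{\eta=0\}$, the condition $J=c\eta/2$ says that $u'=0$ a.e. This proves the criterion in (e).

For (3) we have $\eta=\frac a2\cos^2(x/\sqrt2)$, so $\eta+\eta''/2=a/4$. Thus (TW) becomes the linear equation $u''+icu'+\frac a4u=0$, which (3) solves. Also $u'=0$ at $\pm j\pi/\sqrt2$, so the extension has continuous $w$ and is a wave. This proves (e).

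### Step 5. Arches

On an arch, $\eta$ has a critical point by Rolle's theorem. Let $x_0$ be any critical point, and let $\eta_0=\eta(x_0)$. Since $\langle u,u'\rangle=0$ there, after a rotation
$$u(x_0)=\sqrt{1-\eta_0},\qquad u'(x_0)=i\nu,\qquad \nu\in\mathbb R .$$
The reflected solution $\overline{u(2x_0-x)}$ has the same Cauchy data. An arch is a maximal solution, so its interval and its profile are symmetric about $x_0$. Thus $x_0$ is the midpoint, and it is the only critical point.

The values of $J$ and $H$ give
$$2\nu\sqrt{1-\eta_0}=c\eta_0,\qquad 2\nu^2=H+\eta_0^2 . \tag{14}$$
Hence $(\eta_0,H)$ determines the Cauchy data up to a phase, and the arch up to equivalence.

By (7), $P_H(\eta_0)=0$, so $P_H=(y-\eta_0)Q$. On either half of the arch write $\eta=\eta_0+t(\gamma-\eta_0)$, with $0<t<1$. Then (7) reads
$$\eta'^2=\frac{-t\,Q(\eta)}{2\kappa(1-t)}=:\sigma(t)^2 .$$
So $Q<0$ strictly between $\eta_0$ and $\gamma$. With $\sigma>0$, the length $\lambda$ of the arch and its Dirichlet integral are
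$$\lambda=2|\gamma-\eta_0|\int_0^1\frac{dt}{\sigma},\qquad \int\eta'^2=2|\gamma-\eta_0|\int_0^1\sigma\,dt . \tag{15}$$
Since $\lambda<\infty$, we have $Q(\eta_0)\ne0$, which proves (4). The second integral is finite, and $2|u'|^2=H+\kappa\eta'^2+\eta^2$. So $u\in H^1$.

Conversely, assume (4). Then (14) has a real solution $\nu$. For $\eta_0<1$, this is the equation $P_H(\eta_0)=0$. For $\eta_0=1$, that equation forces $c=0$, and $H+1=-Q(1)/2>0$.

Solve (TW) with these Cauchy data. By (6), $J=c\eta/2$, so (7) holds. Thus $\eta''(x_0)=Q(\eta_0)/(2D(x_0))$ has the sign of $\gamma-\eta_0$. By (4) and (7), $\eta$ moves monotonically toward $\gamma$ on both sides of $x_0$, and $(u,u')$ stays bounded while $\eta$ stays away from $\gamma$. The length in (15) is finite, since the quadratic $Q$ vanishes at most to second order at $\gamma$. So the solution is an arch, and (f) is proved.

### Step 6. Composite waves

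For $\eta_0<1$, the equation $P_H(\eta_0)=0$ determines $H$, and division gives
$$Q(y)=-2y^2+(a-2\eta_0)\Big(y+\frac{\eta_0}{1-\eta_0}\Big). \tag{16}$$
Since $\gamma<1$, this is negative on $(-\infty,\gamma]$ when $\eta_0$ is sufficiently negative. So the arch exists. As $Q(\gamma)\ne0$, we have $|\eta'|\to\infty$ at its ends.

Attach the two halves of $K$, or constants if $\kappa=1/2$, with phases chosen for continuity. By (d) and (e), the result is a wave, and it is the only wave with this single arch. The other assertions in (g) follow from the monotonicity of the pieces. Theorem 1 is proved. ∎

## 4. Infinite singular sets

Countable and Cantor singular sets are left open in [1, end of §4]. The formulas above settle which ones occur when $\kappa\neq1/2$.

**Corollary 2.** In $\widetilde{\mathcal D}$, a nonempty set $Z\subset\mathbb R$ is the singular set of a wave if and only if it is compact and null.

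*Proof.* Necessity is part of (d). For sufficiency, take $\eta_0$ strictly between $0$ and $\gamma$. For $y$ between $\eta_0$ and $\gamma$, the two factors in (16) have opposite signs. So $2\eta_0^2\le-Q(y)\le C$, with $C$ independent of $\eta_0$, and the arch exists.

By (15), its length $\lambda$ is continuous in $\eta_0$ and tends to $0$ as $\eta_0\to\gamma$. As $\eta_0\to0$, we have $Q\to y(a-2y)$, so $\lambda\to\infty$ by Fatou's lemma. Every length therefore occurs. The upper bound on $|Q|$ and (15) also give $\int\eta'^2\le C'\lambda$, uniformly in $\eta_0$.

Define $\eta=\gamma$ on $Z$. Use such an arch profile on each bounded gap of $Z$, and the cuspon profile on the two unbounded gaps. The last estimate gives $\eta\in H^1$, and $\sup\eta<1$. By (d), $u=\sqrt{1-\eta}\,e^{i\theta}$ with $\theta'=c\eta/(2-2\eta)$ is a wave with $\Gamma=Z$. ∎

## 5. The variational characterization

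Let $\kappa\le0$, and write $S_c$ for the soliton of speed $c\in[0,\sqrt2)$. Let $NX$ be the set of $v=|v|e^{i\theta}\in X$ without zeros. The energy and, on $NX$, the momentum are
$$E(v)=\int\Big(\frac{|v'|^2}2+\frac{\eta^2}4-\frac{\kappa\eta'^2}4\Big),\qquad p(v)=\frac12\int\eta\theta' .$$
Set $e(c)=E(S_c)$ and, for $c>0$, $M(c)=p(S_c)$. Define
$$\mathcal E(\mu)=\inf\{E(v):v\in NX,\ p(v)=\mu\},$$
$$c^*=\max\{c:e(c)=e(0)\},\qquad \mu^*=\lim_{c\downarrow c^*}M(c).$$
We use the distance $d(u,v)=\|u'-v'\|_2+\||u|-|v|\|_2+|u(0)-v(0)|$.

**Theorem 3.** There is $\tilde c\in[0,c^*]$ such that $M'>0$ on $(0,\tilde c)$ and $M'<0$ on $(\tilde c,\sqrt2)$. Moreover:

1. If $0<\mu<\mu^*$, there is a unique $c\in(c^*,\sqrt2)$ with $M(c)=\mu$. The soliton $S_c$ attains $\mathcal E(\mu)$ and is the only minimizer up to equivalence.
2. If $\mu>\mu^*$, then $\mathcal E(\mu)=e(0)$, and the infimum is not attained.
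3. Let $c\in(\tilde c,\sqrt2)$ and $\varepsilon>0$. There is $\delta>0$ such that every $d$-continuous curve $\Psi(t)\in NX$ with constant $E$ and $p$, and with $d(\Psi(0),S_c)\le\delta$, satisfies
$$\inf_{y,\phi}d\big(\Psi(t)(\cdot+y),e^{i\phi}S_c\big)\le\varepsilon\quad\text{for all }t.$$

Parts 1 and 2 are [1, Theorem 1.10], proved there by concentration-compactness. Stability was obtained for $c>c^*$ in [1, Theorem 1.12], and for $c>\tilde c$ by spectral methods in [5].

Part 3 applies to the solutions of the Cauchy problem in [1, §7], whose construction is not repeated here. Our translation acts on $\Psi$, so the point term of $d$ follows the soliton. In [1] it is written on $S_c$, but the proof there estimates only the two $L^2$ terms, for which the two forms agree.

The identity (17) below extends an inequality for the black soliton [3, Lemma 1]. Prescribing $\inf|v|$, and the resulting solitons with a plateau, appear near the black soliton in [7] and [6].

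*Proof.* **An identity.** For $0\le c\le\sqrt2$, let
$$\Lambda(c)=\frac12\int_{c^2/2}^1\frac{1-r}{r}\sqrt{(1-2\kappa r)(2r-c^2)}\,dr,\qquad \Phi_\mu(c)=\Lambda(c)+c\mu .$$
Given $v\in NX$, put $r=|v|^2$ and $c=c_v:=\sqrt2\inf|v|$. If $c<\sqrt2$, translate $v$ so that the infimum is attained at $0$. Then
$$E(v)-\Phi_{p(v)}(c)=\int\frac{(2r\theta'-c\eta)^2+\big(\sqrt D\,\eta'+\operatorname{sgn}(x)\,\eta\sqrt{2r-c^2}\big)^2}{8r}\,dx . \tag{17}$$
Indeed, the cross term of the second square integrates to $-\Lambda(c)/2$ on each half-line. The remaining terms add up to $E(v)-cp(v)$. If $c=\sqrt2$, the same computation without the cross term gives $E(v)\ge cp(v)$. In all cases,
$$E(v)\ge\Phi_{p(v)}(c_v). \tag{18}$$

The squares in (17) vanish exactly when
$$\theta'=\frac{c\eta}{2r},\qquad \eta'=-\operatorname{sgn}(x)\,\eta\sqrt{\frac{a-2\eta}D}.$$
Here $\eta(0)=a/2$, and the right side of the second equation is locally Lipschitz in $\eta$ except at $a/2$. So equality holds exactly when $v$ is equivalent to $S_c$ with a *plateau* $\{\eta=a/2\}$ of some length $\ell\ge0$ inserted at its center. For such a function,
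$$p(v)=M(c)+\frac{\ell a^2}{8c},\qquad E(v)=e(c)+\frac{\ell a^2}8 . \tag{19}$$
Taking $\ell=0$ gives $e=\Lambda+cM$.

If $v\in X$ has a zero, then $E(v)\ge2^{-1/2}\int\sqrt D\,\big|\eta\,|v|'\big|\ge\Lambda(0)$, with equality for $S_0$. Thus $e(0)=\Lambda(0)$ is the least energy of a function with a zero.

**The shape of $e$ and $M$.** Since $H=0$ on $S_c$, we have $e(c)=\frac12\int\eta^2$. Changing variables by (11), we obtain
$$M(c)=\frac c2\int_{c^2/2}^1\frac{1-r}r\sqrt{\frac{1-2\kappa r}{2r-c^2}}\,dr=-\Lambda'(c),\qquad e(c)=\frac{a^{3/2}}4\int_0^1t\sqrt{\frac{b+\kappa at}{1-t}}\,dt .$$
The substitution $r=1-at/2$ shows that $M$ is smooth on $(0,\sqrt2)$. Hence $e'=cM'$. Both $e$ and $M$ tend to $0$ as $c\to\sqrt2$. The substitution $2r=c^2(1+s^2)$ gives $M(0^+)=\pi/2$.

The last integral is a positive concave function of $a$. So $\log e$ is strictly concave in $a\in(0,2]$, and this gives $\tilde c$. It follows that $e>e(0)$ on $(0,c^*)$ and $e<e(0)$ on $(c^*,\sqrt2)$. Also, $M$ maps $(c^*,\sqrt2)$ bijectively onto $(0,\mu^*)$.

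**Minimization.** For $\mu>0$, the derivative $\Phi_\mu'=\mu-M$ is positive near $\sqrt2$. So a minimum point of $\Phi_\mu$ on $[0,\sqrt2]$ is either $0$, with value $e(0)$, or a root of $M(c)=\mu$, with value $e(c)$.

If $\mu<\mu^*$, the only minimum point is the root $c\in(c^*,\sqrt2)$. By (18), $S_c$ is a minimizer. Any minimizer has $c_v=c$ and gives equality in (18), and then (19) forces $\ell=0$. This proves part 1.

If $\mu>\mu^*$, all roots lie in $(0,c^*)$, so the only minimum point is $0$. Since $c_v>0$, every competitor has $E(v)>e(0)$. The mean value theorem gives $c_n\downarrow0$ with $\Phi_\mu'(c_n)>0$, that is, $M(c_n)<\mu$. By (19), a plateau raises the momentum of $S_{c_n}$ to $\mu$. The resulting energy is $\Phi_\mu(c_n)$, which tends to $e(0)$. This proves part 2.

Thus $\mu^*=\sup\{\mu:\mathcal E(\mu)<e(0)\}$. Since $e(0)$ is the least energy of a function with a zero, $\mu^*$ is the threshold $\mathfrak q_\kappa^*$ of [1].

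**Stability.** Convergence in $d$ implies uniform convergence of the moduli and bounded pointwise convergence. It therefore implies $L^2$ convergence of $\eta$ and $\bar vv'$. So $E$, $p$ and $c_v$ are continuous on $NX$.

Let $\Psi_n$ be curves as in part 3 with $d(\Psi_n(0),S_c)\to0$, and put $\mu=M(c)$. By (18),
$$\Phi_\mu(c_{\Psi_n(t)})\le\Phi_\mu(c)+o(1),\quad\text{uniformly in }t .$$
The point $c$ is a strict local minimum of $\Phi_\mu$, because $M'(c)<0$. The function $c_{\Psi_n(t)}$ is continuous in $t$ and starts near $c$. Hence it tends to $c$ uniformly in $t$.

Take any times $t_n$. Let $v_n$ be $\Psi_n(t_n)$, translated to have its least modulus at $0$. Along a subsequence, $v_n\to v\in X$ locally uniformly, and $(v_n',\eta_n,\eta_n')$ converges weakly in $L^2$.

For $v_n$, the left side of (17) tends to $0$. The two squared expressions are affine in the derivatives, with locally uniformly convergent coefficients. They therefore vanish for $v$, which is thus a soliton of speed $c$ with a plateau.

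Lower semicontinuity gives $E(v)\le e(c)$. By (19), $\ell=0$, so $v=e^{i\phi}S_c$ and $E(v_n)\to E(v)$. Each term of $E$ is weakly lower semicontinuous, so each converges. Thus $v_n'\to v'$ and $\eta_n\to\eta$ strongly in $L^2$, and $d(v_n,v)\to0$. As the curves and times were arbitrary, part 3 follows. ∎
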